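\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}

\title[$k_\omega$-groups and fixed points]{$k_\omega$-groups with the fixed point on compacta property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A topological group is a $k_\omega$-group if it is the direct limit of a sequence of compact subsets. Every locally compact group acts freely on a compact space (Veech), and Pestov asked whether the same holds for $k_\omega$-groups, or at least for the abelian ones. We answer both questions in the negative. Every $k_\omega$-group is a closed subgroup of a $k_\omega$-group that satisfies the same laws and has a fixed point in every compact space on which it acts. The integers carry a $k_\omega$-topology with this fixed point property. Finally, a non-zero separable locally convex $k_\omega$-space has a quotient by a discrete subgroup with this property if and only if the space is not nuclear.
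\end{abstract}

\maketitle

\section{Introduction}

Throughout, topological spaces are Hausdorff, actions are jointly continuous, and compact $G$-spaces are non-empty. Locally compact groups have many actions on compact spaces.

\begin{theorem}[Veech \cite{V}]
\label{th:veech}
Every locally compact group acts freely on some compact space.
\end{theorem}

At the other extreme are the groups $G$ with the {\em fixed point on compacta property}, also called extremely amenable: every compact $G$-space contains a fixed point. Non-trivial examples were first found by Herer and Christensen \cite{HC}. Many more come from concentration of measure. Suppose $G$ has an increasing sequence of compact subgroups $T_n$ with dense union, and let $\mu_n$ be their probability Haar measures. One calls $G$ a {\em L\'evy group} if the $T_n$ can be chosen so that $\mu_n(VA_n)\to1$ whenever $V$ is an open neighbourhood of the identity and $A_n\subseteq T_n$ are Borel sets with $\liminf\mu_n(A_n)>0$.

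\begin{theorem}[Gromov--Milman \cite{GrM}, Glasner \cite{Gl}]
A L\'evy group has a fixed point in every compact space on which it acts.
\end{theorem}

This applies to the unitary group of $\ell^2$ with the strong topology \cite{GrM}, and to the monothetic Polish group $L^0([0,1];\T)$ of measurable circle-valued maps (\cite{Gl}, and independently Furstenberg and Weiss). More generally, every topological group embeds into one with the fixed point on compacta property \cite{P02}.

How far does Theorem \ref{th:veech} extend? A space is a {\em $k_\omega$-space} if it is the union of compact sets $K_1\subseteq K_2\subseteq\ldots$ such that a set is closed as soon as its intersection with every $K_n$ is closed. Topological groups that are $k_\omega$-spaces, or {\em $k_\omega$-groups}, are close relatives of the $\sigma$-compact locally compact groups. They include the direct limits of increasing sequences of such groups, the free topological groups on compact spaces, and the strong duals of Fr\'echet--Montel spaces. Pestov asked the following \cite[Questions 4 and 5]{P07}.

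\begin{quote}
{\em Does every $k_\omega$-group act freely on a compact space? Does every abelian $k_\omega$-group?}
\end{quote}

Polish groups are of no direct help here, since a Polish $k_\omega$-group is locally compact by the Baire theorem. For example, $SU(\infty)$ with the direct limit topology was proposed in \cite{P07} as a test case. The fixed point property has recently been proved for its completion in the trace norm \cite{CSUY}, but that group is not $k_\omega$. In the abelian case, there are $k_\omega$-topologies on $\Z$ without non-trivial characters \cite{PZ}. In the positive direction one has the following result.

\begin{theorem}[Banaszczyk \cite{B84,B91}]
\label{th:ban}
If $\Gamma$ is a closed subgroup of a nuclear locally convex space $E$, then continuous characters separate the points of $E/\Gamma$.
\end{theorem}

Such a quotient has a continuous monomorphism into a compact group, on which it therefore acts freely.

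We answer both questions in the negative, by showing that $k_\omega$-groups with the fixed point on compacta property exist in abundance. Every $k_\omega$-group is a closed subgroup of one, satisfying the same group laws (Theorem \ref{th:embed}). There is an example whose underlying group is $\Z$ (Corollary \ref{c:Z}). There are also connected abelian Lie groups of this kind, and for these we find the exact limit of Veech's theorem: if a separable locally convex $k_\omega$-space $E$ is not nuclear, then $E/\Gamma$ has the fixed point on compacta property for some discrete subgroup $\Gamma$ (Theorem \ref{th:main}). In particular, a non-trivial $k_\omega$-group can be a L\'evy group.

A $k_\omega$-group that is not locally compact has no countable base at the identity, so an inductive construction cannot treat the neighbourhoods one at a time. In each of our constructions, the small group elements needed to produce approximate fixed points are instead kept inside compact sets, where they converge to the identity.

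\section{$k_\omega$-groups and approximate fixed points}

We use the following standard facts \cite{FT}. If $X$ is a $k_\omega$-space with defining sequence $(K_n)$, then every compact subset of $X$ lies in some $K_n$, the square $X\times X$ is a $k_\omega$-space with defining sequence $(K_n\times K_n)$, and Hausdorff quotients of $X$ are $k_\omega$-spaces. Every $k_\omega$-group is complete \cite{HM}. The union of an increasing sequence of $k_\omega$-groups with continuous inclusions is a $k_\omega$-group in the direct limit topology \cite{GGH}.

The next two lemmas are well known. We write $1$ for the identity of a multiplicative group.

\begin{lemma}
\label{l:komega}
Let a topological group $H$ be algebraically generated by compact sets $A_1,A_2,\ldots$. Then $H$ has a finer group topology which is $k_\omega$ and agrees with the original topology on every $A_n$.
\end{lemma}

\begin{proof}
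Put $C_n=\bigl(\{1\}\cup\bigcup_{i\leq n}(A_i\cup A_i^{-1})\bigr)^{2^n}$, and declare a set closed if it meets every $C_n$ in a closed set. This topology is finer than the original one and agrees with it on each compact set $C_n$, so it is $k_\omega$. Multiplication maps $C_n\times C_n$ continuously into $C_{n+1}$, and inversion maps $C_n$ continuously into itself. Hence both operations are continuous.
\end{proof}

\begin{lemma}
\label{l:fixed}
Let $X$ be a compact $G$-space and $D\subseteq G$. Suppose that for every finite $F\subseteq D$, every neighbourhood $V$ of the identity and every finite open cover $\gamma$ of $X$, there are $x\in X$ and $U\in\gamma$ with
\[\{x\}\cup Fx\subseteq VU.\]
Then some point of $X$ is fixed by all elements of the closure of $D$.
\end{lemma}

\begin{proof}
Otherwise every $z\in X$ is moved by some $g_z\in D$. Choose an open $O_z\ni z$ with $g_zO_z\cap O_z=\emptyset$. Then choose an open $U_z\ni z$ and a neighbourhood $V_z$ of the identity with $V_zU_z\subseteq O_z$. Let $\gamma$ be a finite cover by sets $U_z$, let $F$ consist of the corresponding $g_z$, and let $V$ be the intersection of the corresponding $V_z$. The hypothesis gives $x$ and $z$ such that both $x$ and $g_zx$ lie in $O_z$, a contradiction.
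\end{proof}

\section{An embedding theorem}

\begin{theorem}
\label{th:embed}
Every $k_\omega$-group $G$ is a closed topological subgroup of a $k_\omega$-group $\tilde G$ with the fixed point on compacta property. The group $\tilde G$ can be chosen to satisfy every group law that holds in $G$, and to be countable if $G$ is countable.
\end{theorem}

\begin{example}
From $G=\Z/2\Z$ we get a non-trivial countable $k_\omega$-group of exponent two that has a fixed point whenever it acts on a compact space. This already answers both questions.
\end{example}

The proof uses step functions, topologized by convergence in a submeasure. The fixed point property for groups of this type was studied in \cite{HC,FS,Sa}, and chromatic numbers were used for that purpose by Sabok \cite{Sa}. Our submeasure is built from the following hypergraphs.

\begin{theorem}[Erd\H os--Hajnal \cite{EH}]
\label{th:eh}
For all $r\geq2$ and $n\geq1$ there is a finite $r$-uniform hypergraph with no cycles of length at most $n$, in which every colouring of the vertices with $n$ colours has a monochromatic edge.
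\end{theorem}

The condition on cycles implies that any $n$ or fewer edges can be listed so that each meets the union of its predecessors in at most one vertex.

\begin{lemma}
\label{l:step}
Every $k_\omega$-group $G$ is a closed topological subgroup of a $k_\omega$-group $G'$ such that every compact $G'$-space contains a $G$-fixed point. One can choose $G'$ to satisfy all laws of $G$, and to be countable if $G$ is.
\end{lemma}

\begin{proof}
Let $(K_n)$ be a defining sequence of compact sets for $G$, with $1\in K_1$. For each $n\geq1$, let $(Y_n,\mathcal E_n)$ be a hypergraph given by Theorem \ref{th:eh} with $r=n+1$. We take the sets $Y_n$ pairwise disjoint, and enumerate the vertices of each edge $e\in\mathcal E_n$ as $e(0),\ldots,e(n)$.

Let $R_n$ be the finite set of all $P\subseteq\mathcal E_n$ with $\abs P\leq n$. For each $P\in R_n$ there is a map $w_P$ from $Y_n$ to the free group on letters $a_1,\ldots,a_n$ such that
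\begin{equation}
\label{eq:words}
w_P(e(i))=a_i\,w_P(e(0))\qquad(e\in P,\ 1\leq i\leq n).
\end{equation}
Indeed, list the edges of $P$ as above and treat them in turn. On each new edge at most one value has been assigned, and \eqref{eq:words} can be solved for the others. The remaining vertices receive arbitrary values.

Put $R=\prod_nR_n$, with the product topology. Give an edge $e\in\mathcal E_n$ the {\em weight} $1/n$, and set
\[Z_e=\{(P_k)\in R\colon e\notin P_n\}.\]
For $A\subseteq R$, let $\varphi(A)$ be the infimum of the number $1$ and of the total weights of all finite sets of edges $Q$ with $A\subseteq\bigcup_{e\in Q}Z_e$. The function $\varphi$ is monotone and subadditive, and $\varphi(Z_e)\leq1/n$ for $e\in\mathcal E_n$.

We claim that if $A$ is non-empty and depends only on the first $m\geq1$ coordinates, then
\begin{equation}
\label{eq:positive}
\varphi(A)\geq1/m.
\end{equation}
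Let $Q$ have total weight less than $1/m$. Then $Q\cap\mathcal E_n$ is empty for $n\leq m$, and belongs to $R_n$ for every $n$. Take a point of $A$ and replace its $n$-th coordinate by $Q\cap\mathcal E_n$ for each $n>m$. The new point is in $A$ and in none of the sets $Z_e$, $e\in Q$. This proves \eqref{eq:positive}. In particular, $\varphi(R)=1$.

Let $H$ be the group of locally constant maps $R\to G$. For a neighbourhood $W$ of the identity in $G$ and $0<\e\leq1$, put
\[N(W,\e)=\bigl\{f\in H\colon\varphi\{p\in R\colon f(p)\notin W\}<\e\bigr\}.\]
These sets form a base at the identity for a group topology, because $\varphi$ is subadditive and each element of $H$ takes finitely many values. The topology is Hausdorff by \eqref{eq:positive}. Identify $G$ with the constant maps. Since $N(W,\e)\cap G=W$, it is a topological subgroup of $H$.

For $y\in Y_n$ and $\mathbf g=(g_1,\ldots,g_n)\in K_n\times\cdots\times K_n$, define $h_{y,\mathbf g}\in H$ by evaluating words:
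\[h_{y,\mathbf g}\bigl((P_k)\bigr)=w_{P_n}(y)(g_1,\ldots,g_n).\]
The natural homomorphism $G^{R_n}\to H$ is continuous, so $h_{y,\mathbf g}$ depends continuously on $\mathbf g$. For each $n$, the set $A_n$ of all these elements is therefore compact, and so is
\[S_n=\{g_i\,h_{e(0),\mathbf g}\,h_{e(i),\mathbf g}^{-1}\colon e\in\mathcal E_n,\ 1\leq i\leq n,\ g_1,\ldots,g_n\in K_n\}.\]
By \eqref{eq:words}, the displayed element takes the value $1$ outside $Z_e$. Thus $S_n\subseteq N(W,\e)$ whenever $n>1/\e$, regardless of $W$. It follows that $S=\{1\}\cup\bigcup_nS_n$ is compact.

Let $G'$ be the subgroup of $H$ generated by $S$ and all the sets $K_n$ and $A_n$, with the topology that Lemma \ref{l:komega} associates with these compact sets. It is a subgroup of a power of $G$, so it satisfies the laws of $G$. It is countable if $G$ is. The inclusion $G\to G'$ is continuous on each $K_n$, hence continuous. It is a topological embedding because its composition with $G'\to H$ is one, and its image is closed because $G$ is complete. The topology of $S$ has not changed, so every neighbourhood of the identity in $G'$ contains $S_n$ for all large $n$.

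Now let $X$ be a compact $G'$-space and $x_0\in X$. We check the hypothesis of Lemma \ref{l:fixed} for $D=G$. Given $F$, $V$ and $\gamma$, choose $n\geq\max(\abs F,\abs\gamma)$ with $F\subseteq K_n$ and $S_n\subseteq V$. Let $\mathbf g$ be an $n$-tuple from $K_n$ in which all elements of $F$ occur. Colour each $y\in Y_n$ by a member of $\gamma$ containing $h_{y,\mathbf g}x_0$. Some edge $e$ is monochromatic, say of colour $U$. Then $x=h_{e(0),\mathbf g}x_0$ belongs to $U$, and
\[g_ix=\bigl(g_i\,h_{e(0),\mathbf g}\,h_{e(i),\mathbf g}^{-1}\bigr)\,h_{e(i),\mathbf g}x_0\in S_nU\subseteq VU\]
for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:embed}]
Put $G_0=G$ and $G_{k+1}=G_k'$, and let $\tilde G=\bigcup_kG_k$ carry the direct limit topology. This is a $k_\omega$-group. As all the inclusions are closed embeddings, $G$ is a closed topological subgroup of $\tilde G$. Laws and countability pass to the union. In a compact $\tilde G$-space, the sets of $G_k$-fixed points are closed, non-empty and decreasing, so they have a common point.
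\end{proof}

\section{Topologies on the integers}

If a countable group already has a metrizable topology with the fixed point property, there is no need to enlarge it.

\begin{theorem}
\label{th:countable}
Let $G$ be a metrizable group with the fixed point on compacta property, and let $D$ be a countable dense subgroup. Then $D$ has a $k_\omega$ group topology, finer than the induced one, with the fixed point on compacta property.
\end{theorem}

\begin{proof}
Fix a compatible right-invariant metric $d\leq1$ on $G$, and write $D$ as an increasing union of finite sets $F_n$. We first recall the usual Ramsey-type form of the fixed point property (cf.\ \cite{P02}). For every colouring $c\colon D\to\{1,\ldots,n\}$, there are $h\in D$ and $s_g\in D$, $g\in F_n$, with
\begin{equation}
\label{eq:ramsey}
d(s_g,1)<1/n\quad\text{and}\quad c(s_g^{-1}gh)=c(h)\qquad(g\in F_n).
\end{equation}

To see this, let $\psi_i(x)$ be the distance from $x\in G$ to the $i$-th colour class, or $1$ if that class is empty. The maps $G\to[0,1]^n$ with $1$-Lipschitz coordinates form a compact $G$-space under pointwise convergence and the action $(g\psi)(x)=\psi(xg)$. Its fixed points are the constant maps, so the closure of the orbit of $\psi=(\psi_i)$ contains a constant. As $D$ is dense, there is $h\in D$ with $\abs{\psi_i(gh)-\psi_i(h)}<1/n$ for all $i$ and all $g\in F_n$. Taking $i=c(h)$, we find $b_g\in D$ of colour $c(h)$ with $d(gh,b_g)<1/n$. Put $s_g=ghb_g^{-1}$.

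For given $h$ and $(s_g)$, condition \eqref{eq:ramsey} defines an open subset of the compact space of colourings. Hence the elements $s_g$ can always be taken from a finite set $S_n\subseteq D$ which does not depend on $c$ and lies within distance $1/n$ of the identity. The set $S=\{1\}\cup\bigcup_nS_n$ is compact. Give $D$ the topology that Lemma \ref{l:komega} associates with $S,F_1,F_2,\ldots$.

Let $X$ be a compact $D$-space for this topology, let $x_0\in X$, and let $F,V,\gamma$ be as in Lemma \ref{l:fixed}. Choose $n\geq\abs\gamma$ with $F\subseteq F_n$ and $S_n\subseteq V$. Colour each $h\in D$ by a member of $\gamma$ containing $hx_0$, and take $h$ and $s_g\in S_n$ as in \eqref{eq:ramsey}. If $U$ is the colour of $h$, then $x=hx_0\in U$ and $gx\in s_gU\subseteq VU$ for all $g\in F$. Lemma \ref{l:fixed} gives a fixed point.
\end{proof}

Applying this to a dense cyclic subgroup of $L^0([0,1];\T)$, we obtain:

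\begin{corollary}
\label{c:Z}
The group $\Z$ admits a $k_\omega$ group topology with the fixed point on compacta property. \qed
\end{corollary}

\section{Concentration on flat tori}

A {\em lattice} in a real vector space is a subgroup generated by finitely many linearly independent vectors. It is {\em full} if it spans the space. The dual of a full lattice $\Theta$ in a Euclidean space is
\[\Theta^\ast=\{\xi\colon\langle\xi,\theta\rangle\in\Z\text{ for all }\theta\in\Theta\}.\]
We write $\mu$ for the probability Haar measure on a torus. The first lemma is the spectral gap argument of \cite{GrM} in the flat case.

\begin{lemma}
\label{l:torus}
Let $\Theta$ be a full lattice in a Euclidean space $L$ with open unit ball $B$. Suppose all non-zero vectors of $\Theta^\ast$ are longer than $\rho$. Then every Borel set $A\subseteq L/\Theta$ satisfies
\[\mu(A)\bigl(1-\mu(A+B)\bigr)\leq(2\pi\rho)^{-2}.\]
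\end{lemma}

\begin{proof}
Assume $A\neq\emptyset$. The function $f=\min\{1,\dist(\cdot,A)\}$ is $1$-Lipschitz, vanishes on $A$, and equals $1$ outside $A+B$. Its variance $\frac12\iint(f(s)-f(t))^2\,d\mu\,d\mu$ is therefore at least $\mu(A)(1-\mu(A+B))$. By the Parseval identity, the variance equals
\[\sum_{\xi\in\Theta^\ast\setminus\{0\}}\abs{\hat f(\xi)}^2\leq(2\pi\rho)^{-2}\int\abs{\nabla f}^2\,d\mu\leq(2\pi\rho)^{-2}.\qedhere\]
\end{proof}

We want to enlarge a given torus to a concentrated one while keeping the new lattice points out of a prescribed set. The scheme of growing a discrete subgroup in finite-dimensional steps, by means of volume estimates and the geometry of numbers, is due to Banaszczyk. He used it in normed and metrizable spaces to construct quotient groups lacking characters and unitary representations \cite{B83,B91}.

We need Siegel's mean value theorem \cite{Si}. For $N\geq2$, the space of full lattices of covolume one in $\R^N$ has a unique $SL_N(\R)$-invariant probability measure, and the expected number of non-zero lattice points in a convex body equals the volume of the body. By uniqueness, this measure is preserved under passage to the dual lattice. We also use that the Euclidean unit ball in $\R^N$ has volume at most $(2\pi\mathrm e/N)^{N/2}$, where $\sqrt{2\pi\mathrm e}<5$.

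\begin{lemma}
\label{l:lattice}
Let $\Lambda_0$ be a full lattice in a Euclidean space $L_0$, and let $\rho>0$. There is $N_0$ with the following property. Let $W$ be a symmetric convex body in a Euclidean space $M$ of dimension $N\geq N_0$, with
\[\vol(W)^{1/N}\leq\frac{\sqrt N}{40\rho}.\]
Then there are a full lattice $\Delta\subseteq M$ with $\Delta\cap W=\{0\}$ and a linear map $J\colon M\to L_0$ such that, in the orthogonal sum $L_0\oplus M$, all non-zero vectors of the dual of
\[\Theta=\Lambda_0+\{J\delta+\delta\colon\delta\in\Delta\}\]
are longer than $\rho$.
\end{lemma}

\begin{proof}
Let $\Xi$ be the finite set of non-zero vectors of $\Lambda_0^\ast$ of length at most $\rho$. Choose $N_0\geq2$ with $2^{N_0}>\abs\Xi$. If $B$ is the closed unit ball of $M$, then
\[\vol(W)\vol(4\rho B)<2^{-N}\leq1/4.\]
So for some $t>0$ both $t^{-1}W$ and $4t\rho B$ have volume less than $1/2$. By Siegel's theorem, some lattice of covolume one has no non-zero point in the first body, while its dual has none in the second. Multiplying this lattice by $t$, we obtain $\Delta$ with
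\[\Delta\cap W=\{0\},\qquad\Delta^\ast\cap4\rho B=\{0\}.\]
The ball $2\rho B$ maps injectively into $M/\Delta^\ast$, so the image of $\rho B$ in that torus has measure at most $2^{-N}$.

Choose the adjoint $J^\ast\colon L_0\to M$ at random, taking its values on a basis of $\Lambda_0^\ast$ independently and uniformly in a fundamental domain of $\Delta^\ast$. Multiplication by a non-zero integer preserves the Haar measure of a torus. Hence $J^\ast\xi$ is uniformly distributed modulo $\Delta^\ast$ for every non-zero $\xi\in\Lambda_0^\ast$. Since $\abs\Xi2^{-N}<1$, we can fix $J$ so that
\[\dist(J^\ast\xi,\Delta^\ast)>\rho\qquad(\xi\in\Xi).\]

The lattice $\Theta^\ast$ consists of the vectors $\xi+\eta$ with $\xi\in\Lambda_0^\ast$ and $\eta\in\Delta^\ast-J^\ast\xi$. Suppose such a vector has length at most $\rho$. Then $\xi\notin\Xi$ by the choice of $J$, so $\xi=0$. Consequently $\eta\in\Delta^\ast\cap\rho B=\{0\}$.
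\end{proof}

\section{Quotients of locally convex $k_\omega$-spaces}

In this section $E$ is a real locally convex space which is a $k_\omega$-space. If $\Gamma$ is a discrete subgroup, then $E/\Gamma$ is a $k_\omega$-group and a connected abelian Lie group modelled on $E$.

\begin{theorem}
\label{th:main}
For a separable locally convex $k_\omega$-space $E\neq\{0\}$, the following are equivalent.
\begin{enumerate}
\item $E$ is not nuclear.
\item For some discrete subgroup $\Gamma$, the group $E/\Gamma$ has the fixed point on compacta property.
\item For some closed subgroup $\Gamma$, the group $E/\Gamma$ admits no free action on a compact space.
\end{enumerate}
\end{theorem}

We begin by expressing non-nuclearity through volumes. A {\em disc} will mean a compact convex symmetric subset of $E$. Since $E$ is complete, every compact set lies in a disc. The linear span $E_K$ of a disc $K$ is a Banach space with unit ball $K$. For discs $K\subseteq K'$, put
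\[v_n(K,K')=\sup_M\left(\frac{\vol(K\cap M)}{\vol(K'\cap M)}\right)^{1/n}\leq1,\]
where $M$ runs over the $n$-dimensional subspaces of $E_K$ and the empty supremum is zero. Call $K$ {\em thick} if
\[\limsup_{n\to\infty}\sqrt n\,v_n(K,K')=\infty\quad\text{for every disc }K'\supseteq K.\]

\begin{lemma}
\label{l:nuclear}
If $E$ contains no thick disc, then $E$ is nuclear.
\end{lemma}

\begin{proof}
Let $K$ be a disc. For discs $K\subseteq K'\subseteq K''$ we have $v_n(K,K'')\leq v_n(K,K')v_n(K',K'')$. Applying the hypothesis ten times, we find a disc $K'\supseteq K$ with $v_n(K,K')=O(n^{-5})$.

We work in the Banach space $E_{K'}$. Let $d_n$ be the infimum of $\sup_{x\in K}\dist(x,Y)$ over subspaces $Y$ of dimension less than $n$. If $0<\delta<d_n$, we can choose $x_1,\ldots,x_n\in K$, each at distance more than $\delta$ from the span of its predecessors. There are then functionals $f_i$ of norm one with $f_i(x_i)>\delta$ and $f_i(x_j)=0$ for $j<i$. Use $(x_i)$ as a basis of its span $M$. The body $K\cap M$ contains the convex hull of the vectors $\pm x_i$, of volume $2^n/n!$. The body $K'\cap M$ lies in $\{x\in M\colon\max_i\abs{f_i(x)}\leq1\}$, of volume at most $(2/\delta)^n$. Thus $v_n(K,K')\geq\delta/n$, and so $d_n=O(n^{-4})$.

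By Auerbach's lemma, a subspace of dimension less than $n$ is the range of a projection of norm at most $n$. So the inclusion $I\colon E_K\to E_{K'}$ is within $O(n^{-3})$ of an operator $I_n$ of rank less than $n$. The nuclear norm of a finite rank operator is at most its rank times its norm. Hence the series $I=I_1+\sum_{k\geq0}(I_{2^{k+1}}-I_{2^k})$ converges in the nuclear norm, and we can write
\[x=\sum_i a_i(x)y_i\quad(x\in E_K),\qquad a_i\in(E_K)',\quad y_i\in K',\quad\sum_i\norm{a_i}<\infty.\]

Give the dual $E'$ the topology of uniform convergence on compact sets. It is a Fr\'echet space, because $E$ is a $k_\omega$-space. For all $f\in E'$ we have
\[\sup_K\abs f\leq\sum_i\norm{a_i}\,\abs{f(y_i)},\]
and the functionals $f\mapsto f(y_i)$ are equicontinuous. As $K$ was arbitrary, this is the standard criterion for $E'$ to be nuclear. In a nuclear Fr\'echet space bounded sets are relatively compact, and the strong dual is nuclear (see \cite[Ch.~4]{Pi} for these facts). So the dual of $E'$ is nuclear in the topology of uniform convergence on compact sets.

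The evaluation map embeds $E$ topologically into that space. Indeed, compact subsets of $E'$ are equicontinuous by the Ascoli theorem for $k$-spaces, and polars of neighbourhoods of zero in $E$ are compact in $E'$. Therefore $E$ is nuclear.
\end{proof}

\begin{lemma}
\label{l:codim}
Let $K$ be a thick disc, $K'\supseteq K$ a disc, $E_0\subseteq E$ a subspace of finite codimension, and $b\geq1$. There are subspaces $M\subseteq E_0\cap E_K$ of arbitrarily large finite dimension $N$ with
\[\left(\frac{\vol(K\cap M)}{\vol(K'\cap M)}\right)^{1/N}\geq\frac b{\sqrt N}.\]
\end{lemma}

\begin{proof}
Let $Q\subseteq W$ be symmetric convex bodies in $\R^n$, let $Y$ be a hyperplane through zero, and let $w$ be the width of $W$ in the direction normal to $Y$. By Brunn's theorem, $\vol Q\leq w\vol(Q\cap Y)$. Since $W$ contains a double cone over $W\cap Y$, we also have $\vol W\geq(w/n)\vol(W\cap Y)$. So intersecting with $Y$ decreases the ratio $\vol Q/\vol W$ by a factor of at most $n$.

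Let $k$ be the codimension of $E_0$. For infinitely many $n$ there is an $n$-dimensional subspace of $E_K$ on which the volume ratio of $K$ to $K'$ is $v^n$, with $2b/\sqrt n\leq v\leq1$. Its intersection $M$ with $E_0$ has dimension $N\in[n-k,n]$, and the ratio on $M$ is at least $n^{-k}v^n\geq n^{-2k}v^N$. It remains to note that $n^{-2k/N}\to1$ and $N/n\to1$.
\end{proof}

The next lemma is the inductive step. Ellipsoids are understood to be compact, centred at zero, and of full dimension in the indicated subspace.

\begin{lemma}
\label{l:extend}
Let $K$ be a thick disc, $C\subseteq E$ a compact set, $\Lambda_0\subseteq\Lambda$ lattices in $E$, $B_0$ an ellipsoid in $\spn\Lambda_0$, and $0<\e\leq1$. Then there are a lattice $\Theta\supseteq\Lambda_0$ and a relatively open set $B\subseteq\spn\Theta$ with $B\subseteq\e(B_0+K)$ such that:
\begin{enumerate}
\item[(a)] $\Lambda+\Theta$ is a lattice, and $(\Lambda+\Theta)\cap C\subseteq\Lambda$;
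\item[(b)] if $A\subseteq(\spn\Theta)/\Theta$ is Borel and $\mu(A)\geq\e$, then $\mu(A+B)>1-\e$.
\end{enumerate}
Moreover, $\Theta\subseteq\spn\Lambda_0+E_K$.
\end{lemma}

\begin{proof}
Give $L_0=\spn\Lambda_0$ the Euclidean norm with unit ball $\e B_0$. Put $\rho=1/\e$, and take $N_0$ from Lemma \ref{l:lattice}. Let $P$ be a continuous projection of $E$ onto $\spn\Lambda$, and let $K'$ be a disc containing $K$ and $\{x-Px\colon x\in C\}$. Lemma \ref{l:codim}, with $b=200/\e^2$, gives a subspace $M\subseteq\ker P\cap E_K$ of dimension $N\geq N_0$.

By John's theorem, there is an ellipsoid $B_1$ in $M$ with
\[B_1\subseteq\e K\cap M\subseteq\sqrt N\,B_1.\]
Give $M$ the Euclidean norm with unit ball $B_1$. Then $\vol(K\cap M)^{1/N}\leq5/\e$, and hence
\[\vol(K'\cap M)^{1/N}\leq\frac5\e\cdot\frac{\sqrt N}b=\frac{\sqrt N}{40\rho}.\]
Apply Lemma \ref{l:lattice} with $W=K'\cap M$ to obtain $\Delta$, $J$ and $\Theta$.

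Since $M\cap\spn\Lambda=\{0\}$, the group $\Lambda+\Theta$ is a lattice. Its elements have the form $x=\lambda+J\delta+\delta$ with $\lambda\in\Lambda$ and $\delta\in\Delta$. If $x\in C$, then $\delta=x-Px\in W$, so $\delta=0$. This proves (a).

Let $B$ be the open unit ball of $L_0\oplus M$. It is contained in $\e B_0+B_1\subseteq\e(B_0+K)$. If $\mu(A)\geq\e$, then Lemma \ref{l:torus} gives $1-\mu(A+B)\leq\e/(4\pi^2)$, which proves (b).
\end{proof}

The tori constructed below need not form a chain. This does not affect the fixed point argument of Gromov and Milman, which only requires a net of concentrated measures that become invariant; see \cite[Theorem 5.1]{P10} for the case of Polish groups.

\begin{proof}[Proof of Theorem \ref{th:main}]
(2)$\Rightarrow$(3): A discrete subgroup is closed and proper, and an action of a non-trivial group with a fixed point is not free.

(3)$\Rightarrow$(1): This follows from Theorem \ref{th:ban}.

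(1)$\Rightarrow$(2): By Lemma \ref{l:nuclear}, there is a thick disc $K$. Let $(K_n)$ be a defining sequence of compact sets for $E$, and let $(x_n)$ be a sequence of non-zero vectors with dense span. Choose positive integers $j(n)\leq n$ so that every positive integer occurs infinitely often. We construct lattices
\[\{0\}=\Gamma_0\subseteq\Lambda_1\subseteq\Gamma_1\subseteq\Lambda_2\subseteq\Gamma_2\subseteq\ldots\]
with $x_n\in\spn\Lambda_n$ and $\Gamma_n\cap K_n\subseteq\Gamma_{n-1}$.

Suppose $\Gamma_{n-1}$ is given. If $x_n\in\spn\Gamma_{n-1}$, put $\Lambda_n=\Gamma_{n-1}$. Otherwise take a continuous linear functional $f$ vanishing on $\Gamma_{n-1}$ with $f(x_n)=1$, and put $\Lambda_n=\Gamma_{n-1}+\Z tx_n$ for some $t>\sup_{K_n}\abs f$. In both cases $\Lambda_n\cap K_n\subseteq\Gamma_{n-1}$. Fix an ellipsoid $B_n$ in $\spn\Lambda_n$. Apply Lemma \ref{l:extend} to the lattices $\Lambda_{j(n)}\subseteq\Lambda_n$ and the ellipsoid $B_{j(n)}$, with $C=K_n$ and $\e=1/n$. Denote the resulting lattice by $\Theta_n$, and put $\Gamma_n=\Lambda_n+\Theta_n$.

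Let $\Gamma=\bigcup_n\Gamma_n$. For every $n$, the set $\Gamma\cap K_n=\Gamma_{n-1}\cap K_n$ is finite. Hence all subsets of $\Gamma$ are closed in $E$, and $\Gamma$ is discrete.

Let $X$ be a compact $E/\Gamma$-space. We regard it as an $E$-space, fix $z\in X$, and apply Lemma \ref{l:fixed} to the dense subgroup $D=\bigcup_j\spn\Lambda_j$. Given $F$, $V$ and $\gamma$, choose $j$ with $F\subseteq\spn\Lambda_j$. Since $B_j+K$ is compact, there is $n>\max(\abs F,\abs\gamma)$ with
\[j(n)=j\quad\text{and}\quad\tfrac1n(B_j+K)\subseteq V.\]
The torus $T=(\spn\Theta_n)/\Theta_n$ acts on $X$, and $F\subseteq\spn\Theta_n$. For some $U\in\gamma$, the open set $A=\{t\in T\colon t\cdot z\in U\}$ has measure at least $1/n$. By Lemma \ref{l:extend}(b), there is $B\subseteq V\cap\spn\Theta_n$ with $\mu(A+B)>1-1/n$. The sets $A+B-g$, where $g\in F\cup\{0\}$, are at most $n$ in number, so they have a common point $t$. The point $x=t\cdot z$ satisfies $\{x\}\cup F\cdot x\subseteq V\cdot U$, as required.
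\end{proof}

\begin{remark}
\label{r:levy}
Non-nuclearity was used only to find a thick disc. Suppose a thick disc $K$ contains a sequence $(x_n)$ with dense span. Then the construction can also be run inside $E_K$, with $j(n)=n$ and $B_n\subseteq K$. In this case $\Theta_n=\Gamma_n$, so the images of the tori in $E/\Gamma$ increase and have dense union. The $n$-th torus concentrates with respect to the set $\frac2nK$, and these sets are eventually contained in any neighbourhood of zero. Thus $E/\Gamma$ is a L\'evy group.
\end{remark}

\begin{example}
Let $E$ be $\ell^2$ with the finest topology that agrees with the weak topology on balls. It is a $k_\omega$-space, and it is locally convex by the Banach--Dieudonn\'e theorem. Compact subsets of $E$ are norm bounded, so the unit ball is thick. By Remark \ref{r:levy}, some quotient of $E$ by a discrete subgroup is a $k_\omega$ L\'evy group.
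\end{example}

\begin{example}
For $m\geq0$, let $H_m$ be the Hilbert space of real sequences with $\sum_{k\geq1}x_k^2(\log(k+2))^{-2m}<\infty$. The inclusions $H_m\to H_{m+1}$ are compact, so the inductive limit $E$ is a Silva space, and in particular a $k_\omega$-space. The unit ball $K$ of $H_0$ is a disc, and every disc $K'\supseteq K$ is bounded in some $H_m$. Using the first $n$ coordinates, we get $v_n(K,K')\geq c(\log(n+2))^{-m}$ for some $c>0$. So $K$ is thick, and Remark \ref{r:levy} gives a L\'evy group that is a Lie group modelled on a Silva space.
\end{example}

\section{Some problems}

\begin{enumerate}
\item Can a non-trivial Lie group modelled on a nuclear $k_\omega$-space have the fixed point on compacta property? Theorem \ref{th:ban} rules out the abelian groups of the form $E/\Gamma$.
\item Does every locally quasi-convex abelian $k_\omega$-group which is not nuclear in the sense of \cite{B91} have a non-trivial Hausdorff quotient with the fixed point on compacta property?
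\item The null sequence defining the topology in Corollary \ref{c:Z} comes from a compactness argument. Is there an arithmetic criterion for a sequence of integers to determine, in the sense of \cite{PZ}, a topology with the fixed point on compacta property?
\end{enumerate}

\end{document}
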